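\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}

\def\qqed{\hfill $\blacksquare$}
\newcommand{\QCP}{{\sc Quartet Compatibility}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{thm}{\bfseries Theorem}[section]
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{cor}[thm]{\bfseries Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{\bfseries Example}

\begin{document}
\title{Reconstructing phylogenetic trees from quartet systems\\ with prescribed coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evolutionary history of $n$ taxa is modeled by a phylogenetic tree, which is often inferred from quartets, its four-leaf subtrees.
\QCP\ asks for a tree that agrees with all given quartets.
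The problem is NP-hard, and most of its known tractable cases rest on special assumptions about which four-element sets of taxa are covered by the data.

In this paper, we determine how much a guarantee of coverage helps, for every coverage pattern, up to a factor $\log^2 n$ in the exponent.
Given a family $\HH$ of four-element sets, let $\kappa$ be the largest number of parts in a partition of the taxa such that no member of $\HH$ meets four parts.
We solve \QCP, and count the solutions, in $2^{O(\kappa\log^2 n)}$ time for all inputs that cover at least $\HH$.
Under the nonuniform Exponential Time Hypothesis, $2^{\Omega(\kappa)}$ time is necessary for every $\HH$.
This classifies, up to quasi-polynomial time, all classes of patterns that are closed under adding data.
It also shows that $m$ randomly placed quartets, $n\le m\le n^3$, reduce the running time to $2^{\tilde O(\sqrt{n^3/m})}$, and that no placement of $m$ quartets gives an essentially better guarantee.
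\end{abstract}

\section{Introduction}\label{sec:intro}
We identify the taxa with $[n]:=\{1,\dots,n\}$, where $n\ge4$.
By a {\it phylogenetic tree} we mean a tree whose leaves are the taxa and which has no node of degree two.
It is {\it binary} if all non-leaves have degree three.
For distinct taxa $a,b,c,d$, the {\it quartet} $ab||cd$ is the four-leaf tree whose middle edge separates $a,b$ from $c,d$.
A phylogenetic tree {\it displays} $ab||cd$ if its $a$--$b$ path and its $c$--$d$ path are disjoint.
A set $\Q$ of quartets is called a {\it quartet system}, and it is {\it compatible} if a single tree displays all of its members.
The basic problem of supertree construction~\cite{SS03} is the following.
\begin{description}
\item[\underline{\QCP}]
\item[Given:] A quartet system $\Q$ on $[n]$.
\item[Problem:] Find a phylogenetic tree displaying $\Q$, or report that there is none.
\end{description}

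Steel~\cite{Steel92} proved that this problem is NP-hard, and counting the binary solutions is \#P-complete~\cite{BST04}.
Dynamic programming solves it in $2^{O(n)}$ time~\cite{BCGOP98}.
Much of the literature concerns relaxed goals, such as satisfying many quartets of a dense system~\cite{JKL01} and approximating a tree from sampled quartets~\cite{ACLM26a}.
Other work treats the correction of few errors in a full system~\cite{GN03,Lin26} and the refutation of random systems~\cite{ACLM26b}.

The exact problem is known to be solvable in polynomial time in several cases, including the following.
\begin{itemize}
\item Every four taxa carry a quartet (Bandelt and Dress~\cite{BD86}).
\item One taxon belongs to all quartets (Aho et al.~\cite{ASSU81}, Bryant and Steel~\cite{BS95}).
\item The quartets are those of a bounded number of trees (Bryant and Lagergren~\cite{BL06}).
\item The taxa are divided into groups, and the quartets are placed on all sets that take two taxa from each of two groups, and optionally on all four-element subsets of each group (Hirai and Iwamasa~\cite{HI22}).
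\end{itemize}
Hirai and Iwamasa motivate the search for such cases by the design of experiments.
One chooses the sets of taxa to be examined, and hopes to assemble the results efficiently whatever they turn out to be.
This raises a general question, which we address here: {\it which choices guarantee that the assembly is tractable?}

We interpret a guarantee as a promise that {\it at least} the chosen sets have been examined.
Further quartets, for instance from other studies, may be present and must be respected too.
A {\it pattern} is a family $\HH$ of four-element subsets of $[n]$.
The pattern $\HH(\Q)$ of a quartet system $\Q$ consists of the leaf sets of its quartets, and $\Q$ {\it covers} $\HH$ if $\HH(\Q)\supseteq\HH$.
A four-element set is {\it rainbow} for a partition of $[n]$ if it meets four different parts.
The partition is {\it rainbow-free} for $\HH$ if no member of $\HH$ is rainbow.
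Define
\[
\kappa(\HH):=\max\{\,|\PP| \;:\; \PP \text{ is a rainbow-free partition for } \HH\,\}.
\]
In hypergraph theory this is the {\it upper chromatic number}~\cite{ABN92,Vol95}.
It lies between $3$ and $n$, and it does not increase when sets are added to $\HH$.
Steel and Sanderson~\cite{SS10} showed that $\kappa(\HH)=3$ holds exactly when $\HH$ is {\it decisive}, that is, when every binary tree is determined by its quartets on $\HH$.
So $\kappa$ measures how far a pattern is from being decisive.
Small $\kappa$ does not mean few solutions: with $\kappa$ bounded, there can be exponentially many, since many nodes may be left unresolved independently.

Our lower bounds use the Exponential Time Hypothesis (ETH)~\cite{IPZ01} and its circuit version.
By {\it nonuniform ETH} we mean that, for some $c>0$ and all large $N$, deciding the satisfiability of 3-CNF formulas with at most $N$ variables and $N$ clauses requires Boolean circuits of size $2^{cN}$.
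The main result is:

\begin{thm}\label{thm:main}
\begin{description}
\item[{\rm (1)}] There is a deterministic algorithm that solves \QCP, and counts the binary trees displaying $\Q$, in $2^{O(\kappa\log^2 n)}$ time, where $\kappa=\kappa(\HH(\Q))$. It does not need to know $\kappa$.
\item[{\rm (2)}] Assume nonuniform ETH. There are absolute constants $c,\kappa_0>0$ such that, for every $n$ and every pattern $\HH$ on $[n]$ with $\kappa(\HH)\ge\kappa_0$, a circuit deciding compatibility for all quartet systems that cover $\HH$ has size at least $2^{c\kappa(\HH)}$.
\item[{\rm (3)}] Assume ETH. No algorithm solves \QCP\ in $f(\kappa)\,n^{o(\kappa)}$ time, for any computable $f$.
\end{description}
\end{thm}

By (1) and (2), the guarantee provided by any given $\HH$ is a running time of $2^{\tilde\Theta(\kappa(\HH))}$, where the tilde hides powers of $\log n$.
By (3), at least one of the two logarithms in (1) is needed for some patterns.
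Bounds that hold for every structure in this manner are known for constraint satisfaction, where treewidth is the governing parameter~\cite{Marx10}.
To our knowledge, none was known for the supertree problem.
We obtain a dichotomy.

\begin{cor}\label{cor:dichotomy}
Assume nonuniform ETH, and let $\mathfrak C$ be a class of patterns closed under adding four-element sets.
Then \QCP\ for systems with $\HH(\Q)\in\mathfrak C$ is solvable in quasi-polynomial time if and only if $\kappa(\HH)\le(\log n)^{O(1)}$ for all $\HH\in\mathfrak C$.
\end{cor}

Theorem~\ref{thm:main} also settles the design problem for a given budget $m$, up to logarithmic factors in the exponent.

\begin{thm}\label{thm:random}
Let $n\le m\le n^3$, and let $\HH$ contain each four-element set independently with probability $m/\binom n4$.
With probability $1-O(1/n)$, \QCP\ is solved in $2^{\tilde O(\sqrt{n^3/m})}$ time for all systems covering $\HH$.
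On the other hand, every pattern with at most $m$ members has $\kappa\ge\sqrt{n^3/(32m)}$.
\end{thm}

Here the quartets may be chosen by an adversary after $\HH$ is drawn, and need not come from a tree.
The running time is $2^{n^{1-\Omega(1)}}$ as soon as $m\ge n^{1+\varepsilon}$, and it is quasi-polynomial for $m\ge n^3/(\log n)^{O(1)}$.
Finally, a simpler argument extends the polynomial-time case of~\cite{BD86} to all everywhere dense systems.

\begin{thm}\label{thm:dense}
If every three taxa lie in at least $d\ge1$ members of $\HH(\Q)$, then \QCP\ is solvable in $n^{O(n/d)}$ time.
In particular, it is solvable in polynomial time for $d=\delta n$ with any fixed $\delta>0$.
It is NP-hard for $d=n^{1-\varepsilon}$ with any fixed $\varepsilon\in(0,1)$.
\end{thm}

Our results do not subsume the last three tractable cases listed above, which depend on the {\it absence} of further quartets.
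For example, the full multipartite pattern of~\cite{HI22} with $r$ groups has $r\le\kappa\le3r$, because the groups form a rainbow-free partition and each group meets at most three parts of any such partition.
With exactly this pattern the problem is polynomial for every $r$~\cite{HI22}.
Once arbitrary quartets may be added, its complexity is $2^{\tilde\Theta(r)}$.

\paragraph{Organization.}
In Section~\ref{sec:upper}, we reduce \QCP\ to listing the bipartitions that contradict no quartet, and we show that there are only $2^{O(\kappa\log^2n)}$ of them.
This is the core of the paper.
Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:special} treats random and dense patterns.
In Section~\ref{sec:remark}, we explain the consequences for general supertrees and state what remains open.

\paragraph{Preliminaries.}
Each edge of a phylogenetic tree $T$ induces a bipartition of $[n]$, called a {\it split} of $T$.
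We use the following standard facts~\cite{SS03}.
A tree displays $ab||cd$ if and only if one of its splits separates $\{a,b\}$ from $\{c,d\}$.
A tree displays at most one of the three quartets on a given four-element set, and a binary tree displays exactly one.
Every tree can be refined to a binary tree without losing a displayed quartet.
Note also that merging two parts of a rainbow-free partition leaves it rainbow-free.

\section{Upper bound}\label{sec:upper}
Throughout this section, $\kappa:=\kappa(\HH(\Q))$.

\subsection{{\sc Listing} and {\sc Assembling}}
A {\it coloring} is a map $x:[n]\to\{0,1\}$. We call it {\it admissible} if
\begin{equation}\label{eq:adm}
x(a)=x(b)\quad\text{or}\quad x(c)=x(d)\qquad\text{for every } ab||cd\in\Q.
\end{equation}
A subset of $[n]$, or a bipartition, is admissible if the corresponding coloring is.

\begin{lem}\label{lem:splits}
If a tree displays $\Q$, then all its splits are admissible.
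Conversely, a binary tree whose splits are all admissible displays $\Q$.
\end{lem}
\begin{proof}
Some split of $T$ violates \eqref{eq:adm} for $ab||cd$ if and only if $T$ displays $ac||bd$ or $ad||bc$.
This is impossible if $T$ displays $ab||cd$, and it must happen if $T$ is binary and does not display $ab||cd$.
\end{proof}

Hence it suffices to solve two subproblems.
\begin{description}
\item[\underline{\sc Listing}]
\item[Given:] A quartet system $\Q$.
\item[Problem:] Compute the family $\X$ of all nonempty admissible subsets of $[n-1]$.
\item[\underline{\sc Assembling}]
\item[Given:] The family $\X$.
\item[Problem:] Count the binary trees all of whose splits are admissible, and find one if possible.
\end{description}

\begin{exmp}
Let $n=5$ and $\Q=\{12||34,\ 13||45\}$.
The admissible sets of size two are $\{1,2\}$, $\{4,5\}$, and $\{2,5\}$.
The first two give the unique binary tree displaying $\Q$.
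The third is a side of no split of that tree, so the list may contain sets that are useless.
\qqed
\end{exmp}

The second subproblem is solved by a known dynamic program; see Bryant and Steel~\cite{BS01}.

\begin{prop}\label{prop:assemble}
{\sc Assembling} can be solved in $|\X|^2n^{O(1)}$ time.
\end{prop}
\begin{proof}
Root the tree at the leaf $n$, and represent each split by its side not containing $n$.
All singletons of $[n-1]$, and $[n-1]$ itself, belong to $\X$.
Let $f(X):=1$ for singletons.
For the other $X\in\X$, let $f(X):=\sum f(Y)f(Z)$, summed over the unordered partitions of $X$ into $Y,Z\in\X$.
By induction, $f(X)$ counts the rooted binary trees on $X$ in which the leaf set below every node belongs to $\X$.
Thus $f([n-1])$ is the required number, and a tree is found by tracing back.
\end{proof}

Theorem~\ref{thm:main}~(1) follows from Lemma~\ref{lem:splits}, Proposition~\ref{prop:assemble}, and the next theorem.

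\begin{thm}\label{thm:listing}
Every quartet system has at most $2^{O(\kappa\log^2n)}$ admissible colorings, and {\sc Listing} can be solved in $2^{O(\kappa\log^2n)}$ time.
\end{thm}

A coloring {\it respects} a partition $\PP$ of $[n]$ if it is constant on each part.
We then write $x(u)$ for the color of a part $u\in\PP$.
Our algorithm starts from the partition into singletons and makes it coarser, as follows.
\begin{itemize}
\item If two parts have different colors, then \eqref{eq:adm} forces other parts to have equal colors.
We show that, in any partition with $m\gg\kappa$ parts, the colors of $O(\kappa)$ suitable parts make many such implications available (Section~\ref{subsec:links}).
\item We then predict the colors of further parts, one at a time.
A correct prediction settles one part, and a wrong one settles $\Omega(m/\kappa)$ parts.
So after $O(\kappa)$ mistakes at most, the number of parts has dropped by a constant factor (Section~\ref{subsec:shrink}).
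\item The hypothesis on $\kappa$ applies to every partition, so this can be repeated.
After $O(\log n)$ rounds only $O(\kappa)$ parts remain (Section~\ref{subsec:listing}).
\end{itemize}
Encoding a solution by its few wrong predictions is the idea of the container method of Kleitman and Winston~\cite{KW82}; see Zamir~\cite{Zamir23} for algorithmic uses.
We combine it with the contraction of parts, which is the operation under which the bound on $\kappa$ is preserved.

\subsection{Links between parts}\label{subsec:links}
Fix a partition $\PP$ of $[n]$ with $m$ parts.
An ordered triple $(u,b,w)$ of distinct parts is a {\it link} if there are a fourth part $v\notin\{u,b,w\}$ and a quartet $u'b'||w'v'\in\Q$ with $u'\in u$, $b'\in b$, $w'\in w$, and $v'\in v$.
For each link we fix one such part and denote it by $v(u,b,w)$.
Every admissible coloring $x$ that respects $\PP$ satisfies
\begin{equation}\label{eq:force}
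x(u)\ne x(b)\ \Longrightarrow\ x(w)=x(v(u,b,w)).
\end{equation}

\begin{lem}\label{lem:link}
If $\kappa\le k<m$, then every set of $k$ parts of $\PP$ contains a link.
\end{lem}
\begin{proof}
Keep the $k$ given parts and merge all the others into one.
The resulting partition has $k+1>\kappa$ parts, so the leaf set of some quartet of $\Q$ is rainbow for it.
The four leaves lie in four different parts of $\PP$, and at least three of these parts are among the given ones.
Hence both leaves on one side of the quartet lie in given parts $u,b$, and a leaf on the other side lies in a given part $w$.
Then $(u,b,w)$ is a link.
\end{proof}

For $R\subseteq\PP$, let $D_R$ be the digraph on $\PP\setminus R$ that has an arc from $u$ to $w$ if $(u,b,w)$ is a link for some $b\in R$.
The next lemma provides a small set $R$ for which $D_R$ stays dense after a constant fraction of its vertices is deleted.

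\begin{lem}\label{lem:sample}
Suppose that $k\ge\kappa$ and $m\ge4k$, and let $\ell:=m-2k$.
There is $R\subseteq\PP$ with $|R|=2k$ such that, for every $Z\subseteq\PP\setminus R$ with $|Z|\le\ell/32$, the digraph $D_R-Z$ has a vertex of out-degree at least $\ell/(64k)$.
\end{lem}
\begin{proof}
Choose a uniformly random set $S$ of $4k$ parts.
By applying Lemma~\ref{lem:link} repeatedly, we find $k$ pairwise disjoint links in $S$.
Then divide $S$ uniformly at random into two sets $R$ and $S'$ of size $2k$.
For each of the $k$ links $(u,b,w)$, the probability that $b\in R$ and $u,w\in S'$ is
\[
\frac{2k}{4k}\cdot\frac{2k}{4k-1}\cdot\frac{2k-1}{4k-2}>\frac18 .
\]
Let $\nu$ be the maximum number of vertex-disjoint arcs of $D_R$ inside $S'$.
We have shown $\mathbf E[\nu]\ge k/8$, so we can fix $R$ with $\mathbf E[\nu\mid R]\ge k/8$.
Given $R$, the set $S'$ is a uniformly random $2k$-subset of the $\ell$ parts of $\PP\setminus R$.

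Take any $Z$ as in the statement.
At least $\nu-|S'\cap Z|$ arcs of $D_R-Z$ lie inside $S'$, and the expectation of $|S'\cap Z|$ is $2k|Z|/\ell\le k/16$.
So the expected number of such arcs is at least $k/16$.
A given arc lies inside $S'$ with probability
\[
\frac{2k(2k-1)}{\ell(\ell-1)}\le\frac{4k^2}{\ell^2},
\]
where we use $2k\le\ell$.
Hence $D_R-Z$ has at least $\ell^2/(64k)$ arcs.
Since it has at most $\ell$ vertices, the lemma follows.
\end{proof}

\subsection{Algorithm for shrinking a partition}\label{subsec:shrink}
We first explain the idea.
Suppose that the colors of $R$ are known, and that $u$ has many out-neighbors in $D_R$.
Each arc from $u$ comes from some $b\in R$, and for at least half of the arcs these parts $b$ have the same color $i$.
We predict $x(u)=i$.
If the prediction is wrong, then \eqref{eq:force} applies to all those arcs at once.

In the formal description, $y$ is a coloring of some of the parts, $M$ is a set of pairs of parts known to have equal colors, and $Z$ is the set of parts outside $R$ that have been dealt with.

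\begin{description}
\item[Algorithm~1 (for shrinking a partition):]
\item[Input:] A quartet system $\Q$, an integer $k\ge3$, and a partition $\PP$ with $m>256k$ parts.
\item[Output:] A list of partitions, or the message ``$k<\kappa$.''
\item[Step 1:] Let $\ell:=m-2k$.
Execute Step~2 for each $R\subseteq\PP$ with $|R|=2k$ in turn.
As soon as an execution ends without getting stuck, output its list and stop.
If all executions get stuck, output ``$k<\kappa$.''
\item[Step 2:] Start with an empty list.
For each $y:R\to\{0,1\}$, call $\textsc{Branch}(y,\emptyset,\emptyset)$, where $\textsc{Branch}(y,M,Z)$ is the following procedure.
\begin{description}
\item[2-1:] If $|Z|>\ell/32$, then add to the list the partition obtained from $\PP$ by merging all parts colored $0$ by $y$, all parts colored $1$ by $y$, and the two parts of each pair in $M$. Return.
\item[2-2:] Choose a vertex $u$ of out-degree at least $\ell/(64k)$ in $D_R-Z$.
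If there is none, the execution for $R$ is stuck and is abandoned.
\item[2-3:] Choose $i\in\{0,1\}$ such that
\[
W:=\{w\in\PP\setminus(R\cup Z) : (u,b,w)\text{ is a link for some }b\in R\text{ with }y(b)=i\}
\]
has at least $\ell/(128k)$ members.
For each $w\in W$, fix such a part $b$ and let $v_w:=v(u,b,w)$.
\item[2-4:] (Correct prediction.) Extend $y$ by $y(u):=i$, and call $\textsc{Branch}(y,M,Z\cup\{u\})$.
\item[2-5:] (Wrong prediction.) Extend $y$ instead by $y(u):=1-i$, and call
\[
\textsc{Branch}\bigl(y,\ M\cup\{\{w,v_w\}:w\in W\},\ Z\cup\{u\}\cup W\bigr).
\]
\end{description}
\qqed
\end{description}

The choice in Step~2-3 is possible because the sets $W$ for $i=0$ and $i=1$ together contain all out-neighbors of $u$ in $D_R-Z$.
Also, $u$ is uncolored when it is chosen, because all colored parts belong to $R\cup Z$.

\begin{prop}\label{prop:shrink}
Algorithm~{\rm 1} runs in $n^{O(k)}$ time.
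If $k\ge\kappa$, it outputs a list.
Whenever it outputs a list, the following hold.
\begin{description}
\item[{\rm (1)}] Every admissible coloring that respects $\PP$ respects some partition in the list.
\item[{\rm (2)}] Every partition in the list has at most $(1-1/256)m$ parts.
\item[{\rm (3)}] The list has $n^{O(k)}$ members.
\end{description}
\end{prop}
\begin{proof}
(Validity).
If $k\ge\kappa$, then the execution for the set $R$ of Lemma~\ref{lem:sample} never gets stuck, so a list is output.

For (1), let $x$ be admissible and respect $\PP$.
Start from the call in which $y$ agrees with $x$ on $R$, and always follow the branch with $y(u)=x(u)$.
Along these calls $x$ agrees with $y$.
Moreover, $x$ is constant on each pair in $M$.
Indeed, pairs are added only in Step~2-5, where $x(u)=1-i\ne x(b)$, and then \eqref{eq:force} gives $x(w)=x(v_w)$.
Hence $x$ respects the partition produced by the last call.

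For (2), consider a call that produces a partition.
Each part in $Z$ is colored or belongs to a pair in $M$.
It is therefore merged with another part, unless it is the only part of its color.
So at least $|Z|-2$ parts of $\PP$ take part in a merger, and the number of parts decreases by at least $(|Z|-2)/2$.
Since $\ell\ge m/2$ and $m\ge256$, this decrease is at least
\[
\frac{\ell}{64}-1\ \ge\ \frac m{128}-1\ \ge\ \frac m{256}.
\]

(Complexity).
Fix $R$ and its coloring, and consider a path from the root in the recursion tree.
Every step enlarges $Z$, so the path has at most $m$ steps.
Every use of Step~2-5 adds at least $\ell/(128k)$ parts to $Z$, and $|Z|\le\ell/32$ holds before the last step.
Hence the path uses Step~2-5 at most $4k+1$ times.
The path is determined by its length and the positions of these uses, so the recursion tree has $m^{O(k)}$ nodes.
There are $4^k$ colorings of $R$, which gives (3).
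There are at most $m^{2k}$ choices of $R$, and each call takes polynomial time, which gives the running time.
\end{proof}

\subsection{Algorithm for {\sc Listing}}\label{subsec:listing}
\begin{description}
\item[Algorithm~2 (for {\sc Listing}):]
\item[Step 1:] Let $k:=3$.
\item[Step 2:] Let $\mathcal L$ consist of the partition of $[n]$ into singletons.
\item[Step 3:] While some $\PP\in\mathcal L$ has more than $256k$ parts, execute Algorithm~1 for $\PP$.
If it outputs a list, replace $\PP$ in $\mathcal L$ by the members of this list.
Otherwise, increase $k$ by one and go to Step~2.
\item[Step 4:] Test \eqref{eq:adm} for each coloring that respects a member of $\mathcal L$.
Output the nonempty sets $x^{-1}(1)$ for the admissible colorings $x$ with $x(n)=0$.
\qqed
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
(Validity).
Every coloring respects the partition into singletons.
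By Proposition~\ref{prop:shrink}~(1), every admissible coloring respects some member of $\mathcal L$ throughout Step~3.
Hence Step~4 finds all admissible colorings.

(Complexity).
By Proposition~\ref{prop:shrink}, $k$ never exceeds $\kappa$.
For each value of $k$, the replacements in Step~3 form a tree.
Its depth is at most $256\ln n$ by (2), and each node has $n^{O(k)}$ children by (3).
So it has $n^{O(k\log n)}$ nodes, each of which takes $n^{O(k)}$ time.
In Step~4, each member of $\mathcal L$ is respected by at most $2^{256k}$ colorings.
Thus the number of admissible colorings and the total time are both $n^{O(\kappa\log n)}=2^{O(\kappa\log^2n)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Reduction from graph homomorphism}
One reduction serves for both lower bounds.
As in Steel's hardness proof~\cite{Steel92}, it arranges taxa along the path between two special leaves.
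The {\it caterpillar} of a linear order of taxa is the binary tree whose nontrivial splits separate a prefix of the order from the rest.
It displays $ab||cd$ whenever both $a,b$ precede both $c,d$.

\begin{prop}\label{prop:hom}
Given simple graphs $F$ on $[h]$ and $G$ on $[N]$, one can construct in polynomial time a quartet system $\Q$ on $18hN^3+4$ taxa with $\kappa(\HH(\Q))\le3h+2$, such that $\Q$ is compatible if and only if there is a homomorphism from $F$ to $G$.
\end{prop}
\begin{proof}
Let $K:=6N^3$ and $L:=3K$.
For $a\in[N]$, let $g(a):=2a+4Na^2$, which is an even number in $(0,K]$.
We have
\begin{equation}\label{eq:sidon}
g(a)-g(b)=g(a')-g(b')\ \text{ and }\ a'\ne b'\quad\Longrightarrow\quad (a,b)=(a',b').
\end{equation}
Indeed, dividing by two and reducing modulo $2N$ gives $a-b=a'-b'$.
Then $a^2-b^2=a'^2-b'^2$, and hence $a+b=a'+b'$.
We call the numbers $c(a):=K+g(a)$ the {\it codes}. They lie in $(K,2K]$.

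The taxa are $\alpha,\beta,\gamma,\gamma'$, and $t^i_q$ for $i\in[h]$ and $q\in[L]$.
Put $t^i_0:=\alpha$ and $t^i_{L+1}:=\beta$, and call $t^i_0,t^i_1,\dots,t^i_{L+1}$ the $i$th {\it chain}.
For $0\le q\le L$, let $e^i_q$ denote the pair $t^i_qt^i_{q+1}$.
The system $\Q$ consists of:
\begin{itemize}
\item[(Q1)] $\alpha\gamma||\gamma'\beta$;
\item[(Q2)] $\gamma\gamma'||e^i_q$, for each $i$ and each $q$ that is not a code;
\item[(Q3)] $e^i_{c(a)}||e^j_{c(b)}$, for each edge $ij$ of $F$ and all $a,b\in[N]$ that are equal or nonadjacent in $G$;
\item[(Q4)] all quartets displayed by the caterpillar of the $i$th chain, for each $i$.
\end{itemize}
By (Q4), each chain meets at most three parts of a rainbow-free partition.
Hence $\kappa\le3h+2$.

Suppose that a tree displays $\Q$.
By (Q1), it has a split with a side $X$ that contains $\alpha,\gamma$ and neither $\gamma'$ nor $\beta$.
This split is admissible by Lemma~\ref{lem:splits}.
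The $i$th chain starts inside $X$ and ends outside, so the split separates some pair $e^i_{q_i}$.
By (Q2), $q_i=c(a_i)$ for some $a_i\in[N]$.
By (Q3), the map $i\mapsto a_i$ is a homomorphism.

Conversely, let $i\mapsto a_i$ be a homomorphism.
We build a linear order that starts with $\alpha$ and lists each chain in its own order, in three stages.
\begin{itemize}
\item First, append $t^i_1,\dots,t^i_{g(a_i)}$ for each $i$.
\item Next, perform $2K$ rounds, each of which appends the next taxon of every chain. Immediately after round $K$, append $\gamma$ and then $\gamma'$.
\item Finally, append all remaining taxa $t^i_q$ with $q\le L$, and then $\beta$.
\end{itemize}
The second stage is possible because $g(a_i)+2K\le L$.
The caterpillar of this order displays (Q1) and (Q4).

For a prefix of the order, let $s_i$ be the number of taxa $t^i_1,\dots,t^i_L$ that it contains.
If a quartet of (Q2) or (Q3) is not displayed, then neither of its two pairs precedes the other.
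In that case some prefix contains the first taxon of each pair and the second taxon of neither.
For (Q2), this prefix ends with $\gamma$ and has $s_i=q$.
But the prefix ending with $\gamma$ has $s_i=c(a_i)$, which is a code, a contradiction.
For (Q3), the prefix has $s_i=c(a)$ and $s_j=c(b)$.
It must end in the second stage, since $s_i\le K$ in the first stage and $s_i>2K$ in the third.
In the second stage, $s_i-s_j$ differs from $g(a_i)-g(a_j)$ by at most one.
As all values of $g$ are even, we get $g(a)-g(b)=g(a_i)-g(a_j)$.
Since $a_i$ and $a_j$ are adjacent in $G$, they are distinct, and \eqref{eq:sidon} gives $(a,b)=(a_i,a_j)$.
This contradicts the condition in (Q3).
Hence the caterpillar displays $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(3)]
Let $F$ be the complete graph on $[h]$.
Then $\Q$ is compatible if and only if $G$ has a clique of size $h$.
An $f(\kappa)n^{o(\kappa)}$-time algorithm would decide this in $f'(h)N^{o(h)}$ time for some computable $f'$.
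This is impossible under ETH~\cite{CHKX06}.
\end{proof}

\subsection{Embedding into an arbitrary pattern}
We now show that the problem for a pattern $\HH$ contains the unrestricted problem on $\kappa(\HH)$ taxa.

\begin{prop}\label{prop:embed}
Let $\{P_1,\dots,P_k\}$, $k\ge4$, be a rainbow-free partition for $\HH$, and let $p_i\in P_i$.
From these data one can construct in polynomial time a quartet system $\Q_0$ with $\HH(\Q_0)=\HH$ such that, for every quartet system $\Q'$ on $\{p_1,\dots,p_k\}$, the union $\Q_0\cup\Q'$ is compatible if and only if $\Q'$ is.
\end{prop}
\begin{proof}
Fix a rooted binary tree $T_i$ with leaf set $P_i$ for each $i$.
For a binary tree $S$ on $\{p_1,\dots,p_k\}$, let $T(S)$ be obtained by replacing each leaf $p_i$ with $T_i$, attached at its root.
The restriction of $T(S)$ to the union of any three parts consists of their three rooted trees joined to a common node.
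It does not depend on $S$.
Every member of $\HH$ meets at most three parts, so the quartet that $T(S)$ displays on it does not depend on $S$ either.
Let $\Q_0$ be the set of these quartets.

If $\Q'$ is compatible, take a binary tree $S$ displaying it.
Then $T(S)$ displays $\Q_0\cup\Q'$.
The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
A 3-CNF formula with at most $N$ variables and $N$ clauses can be turned in polynomial time into a graph $F$ with $O(N)$ vertices that is 3-colorable if and only if the formula is satisfiable~\cite{GJS76}.
Apply Proposition~\ref{prop:hom} with $G$ a triangle.
This yields an equivalent quartet system $\Q'$ on at most $CN$ taxa, for an absolute constant $C$.

Let $\kappa:=\kappa(\HH)$ and $N:=\lfloor\kappa/C\rfloor$.
Fix a rainbow-free partition with $\kappa$ parts, and place $\Q'$ on the taxa $p_i$ of Proposition~\ref{prop:embed}.
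Then $\Q_0\cup\Q'$ covers $\HH$, and it is compatible if and only if the formula is satisfiable.
We encode a quartet system by one bit for each possible quartet.
The bits of $\Q_0\cup\Q'$ for quartets on $\{p_1,\dots,p_\kappa\}$ are computed from the formula by a circuit of size $\kappa^{O(1)}$, and all other bits are constants.
Thus a circuit of size $s$ for the systems covering $\HH$ gives a circuit of size $s+\kappa^{O(1)}$ for satisfiability.
By nonuniform ETH, $s\ge2^{\Omega(\kappa)}$ once $\kappa$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The ``if'' part is Theorem~\ref{thm:main}~(1).
Conversely, a quasi-polynomial algorithm gives circuits of size $2^{(\log n)^{O(1)}}$.
Let $\HH\in\mathfrak C$.
Since $\mathfrak C$ is closed under adding sets, these circuits are correct on all systems covering $\HH$.
Theorem~\ref{thm:main}~(2) then gives $\kappa(\HH)\le(\log n)^{O(1)}$.
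\end{proof}

\section{Random and dense patterns}\label{sec:special}
\subsection{Random patterns}
\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $p:=m/\binom n4$ and $j:=3+\lceil\sqrt{72\ln n/(pn)}\,\rceil$.
Since $pn\ge24m/n^3$, we have $j=O(\sqrt{n^3\log n/m})$.
By Theorem~\ref{thm:main}~(1), it suffices to show that with probability $1-O(1/n)$ no partition into exactly $j$ parts is rainbow-free.

Consider such a partition, and let its largest part have $n-s$ taxa, where $s\ge1$.
Every taxon lies outside the parts of at least $s$ other taxa, so at least $ns/2$ pairs of taxa are separated.
Each separated pair extends to at least $\binom{j-2}2\ge(j-3)^2/2$ rainbow sets, and each rainbow set contains six pairs.
Hence there are at least $ns(j-3)^2/24$ rainbow sets.
The probability that $\HH$ contains none of them is at most
\[
\exp\bigl(-pns(j-3)^2/24\bigr)\le n^{-3s}.
\]
For a given $s$ there are at most $n^s\cdot s^s\le n^{2s}$ partitions.
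The total probability is therefore at most $\sum_{s\ge1}n^{-s}=O(1/n)$.

For the last statement we use the usual deletion argument.
Let $\HH$ have at most $m$ members, so that at most $4m$ triples of taxa lie in a member.
Choose each taxon independently with probability $q:=\sqrt{n/(8m)}$, and delete one taxon from each of these triples that was chosen entirely.
The expected number of remaining taxa is at least $qn-4mq^3=\sqrt{n^3/(32m)}$.
So there is a set $I$ of at least this size that meets each member of $\HH$ in at most two taxa.
The singletons of $I$, together with $[n]\setminus I$ if it is nonempty, form a rainbow-free partition.
\end{proof}

\subsection{Dense patterns}
Here a single round of guessing suffices.
The rest is done with the Sauer--Shelah lemma, in the way it is used for constraint satisfaction on complete instances~\cite{ALS25}.
The lemma states that a set of vectors in $\{0,1\}^j$ that misses some pattern on every three coordinates has at most $1+j+\binom j2$ members~\cite{Sauer72}.

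\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Say that a taxon {\it completes} a triple if together they form a member of $\HH(\Q)$.
For any collection of triples, some taxon completes at least a fraction $d/n$ of them.
So the greedy algorithm finds a set $R$ of at most $\lceil3(n/d)\ln n\rceil$ taxa such that every triple is completed by a taxon of $R$.

Fix a coloring $y$ of $R$, and let $v_1,v_2,\dots$ be the other taxa.
Let $\X_j$ be the set of extensions of $y$ to $R\cup\{v_1,\dots,v_j\}$ that satisfy \eqref{eq:adm} for all quartets within this set.
Any three of $v_1,\dots,v_j$ can be named $a,b,c$ so that $ra||bc\in\Q$ for some $r\in R$.
Then no $x\in\X_j$ has both $x(a)\ne y(r)$ and $x(b)\ne x(c)$.
By the Sauer--Shelah lemma, $|\X_j|=O(n^2)$.
We obtain $\X_{j+1}$ by testing the two extensions of each member of $\X_j$.
Trying all $y$ solves {\sc Listing} in $2^{|R|}n^{O(1)}=n^{O(n/d)}$ time, and Proposition~\ref{prop:assemble} completes the algorithm.

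For the hardness, let $\Q'$ be an arbitrary quartet system on $k\ge4$ taxa.
Choose $n=k^{O(1/\varepsilon)}$ so that $[n]$ can be divided into $k$ parts, each of size at least $n^{1-\varepsilon}+3$.
Let $\HH$ consist of all four-element sets that are not rainbow.
A triple is completed by every other taxon in a part that it meets, and hence by at least $n^{1-\varepsilon}$ taxa.
Proposition~\ref{prop:embed} reduces $\Q'$ to a system covering $\HH$.
\end{proof}

\section{Concluding remark}\label{sec:remark}
We close with the situation in phylogenomics to which the results apply.
Several genes are sequenced, the $i$th on a set $Y_i$ of taxa, and a binary tree $T_i$ on $Y_i$ is estimated for each.
A tree on $[n]$ agrees with all the $T_i$ exactly when it displays all their quartets~\cite{SS03}.
The parameter $\kappa$ is then the largest number of colors that can be given to the taxa so that each $Y_i$ sees at most three.
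It depends only on which genes were sequenced for which taxa.
Theorem~\ref{thm:main}~(1) decides the existence of a supertree in $2^{O(\kappa\log^2n)}$ time, in addition to the time for reading the trees, however many genes there are.
It also counts the binary supertrees, and thus decides uniqueness.
This count is the size of a {\it terrace} in the sense of Sanderson, McMahon, and Steel~\cite{SMS11}.
The lower bound carries over when further four-leaf trees may be added, because the quartets of $\Q_0$ in Proposition~\ref{prop:embed} all come from one tree.

Three questions remain open.
First, we do not know whether the running time can be improved to $n^{O(\kappa)}$, which would be optimal by Theorem~\ref{thm:main}~(3).
In particular, for fixed $\kappa$ we have proved only a quasi-polynomial bound.
Second, we have not classified the classes of patterns that are not closed under adding sets.
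Third, we have treated only resolved quartets.
The possibly degenerate quartets allowed in~\cite{HI22} can force nodes of high degree, and {\sc Assembling} would then need a different algorithm.

\end{document}
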